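\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Bounded width for general solutions]{Bounded Width for General Solutions of Inhomogeneous Reaction-Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zlato\v s proved that in dimensions $d\le 3$, solutions of $u_t=\Delta u+f(x,u)$ with inhomogeneous ignition reactions have transition zones of bounded width if they are spark-like, front-like, or trapped between time shifts of a suitable time-increasing solution. We remove the restrictions on the solution. If the width of an arbitrary solution is finite at one time, then it is eventually bounded by a constant independent of the solution. Moreover, the solution eventually increases at a uniform rate in its transition zone, and its mean speed lies between the speeds of homogeneous lower and upper bounds on $f$. We do not need $f$ to be monotone near $u=1$, and we obtain the same conclusions for weakly unstable monostable reactions and exponentially decaying data. The results extend to $d\ge4$ when a certain type of equilibrium is absent, and to compactly supported data in media periodic in $d-2$ directions. The main new tool is a weighted energy inequality for the negative part of $u_t$, which holds for all Lipschitz reactions in all dimensions.
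\end{abstract}
\maketitle

\section{Introduction and Motivation}\label{S1}

We study solutions $0\le u\le 1$ of
\begin{equation}\label{1.1}
u_t=\Delta u+f(x,u)
\end{equation}
on $(t_0,\infty)\times\R^d$, where $f\ge0$ is Lipschitz and vanishes at $u=0,1$. If $t_0>-\infty$ we write $u_0:=u(t_0,\cdot)$, and if $t_0=-\infty$ we call $u$ \emph{entire}. In combustion models, $u\approx 1$ describes burned material and $u\approx0$ fresh material, and one would like to know whether the zone between them stays thin when the medium has no special structure.

A way to measure this was introduced by Zlato\v s \cite{Z}, motivated by the transition fronts of Berestycki and Hamel \cite{BH}. Let $\Omega_{u,\eps}(t):=\{x\,|\,u(t,x)\ge\eps\}$, let $B_r(A)$ be the open $r$-neighborhood of a set $A$, and put
\[
L_{u,\eps}(t):=\inf\{L>0\,|\,\Omega_{u,\eps}(t)\subseteq B_L(\Omega_{u,1-\eps}(t))\}\qquad\text{for }\eps\in(0,\tfrac12).
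\]
The solution has \emph{bounded width} if $\limsup_{t\to\infty}L_{u,\eps}(t)<\infty$ for each such $\eps$.

The main theorem of \cite{Z} (Theorems 1.1 and 2.4 there; we use the numbering of the arXiv version) concerns ignition reactions which are non-increasing in $u$ near $u=1$. It gives bounded width in dimensions $d\le3$, with constants independent of the solution, for exponentially decaying spark-like and front-like data. It also shows that this can fail when $d\ge4$. These estimates underlie the homogenization results of Lin and Zlato\v s \cite{LZ} and of Zhang and Zlato\v s \cite{ZZ1,ZZ2}. For homogeneous and periodic media, solutions with general initial supports were studied by Hamel and Rossi \cite{HR} and by Guo, Hamel, and Rossi \cite{GHR1,GHR2}. For general media, the width estimates of \cite{Z} appear to be the strongest available.

The key estimate in \cite{Z} requires $u_t\ge0$. Other solutions are reached by trapping them, up to decaying errors, between two time shifts of a time-increasing one, which restricts the initial data. The constants are then made independent of the solution by the sliding method, which needs $f$ to be non-increasing near both $0$ and $1$. As a result, the conclusions in \cite{Z} for monostable reactions are weaker. We show that all these restrictions can be removed. In the simplest setting, our result reads as follows.

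\begin{theorem}\label{T.1.1}
Let $d\le3$, let $f$ be Lipschitz with constant $K$, and let $f_0(u)\le f(x,u)\le f_1(u)$. Here $f_0,f_1$ are Lipschitz, vanish on $[0,\theta_0]\cup\{1\}$ for some $\theta_0\in(0,1)$, are positive on $(\theta_0,1)$, and have front speeds $c_0,c_1$. For any solution $u\in[0,1]$ of \eqref{1.1} with $t_0\in\R$, the following are equivalent.

(a) For each $\eps\in(0,\frac12)$ there is $t\ge t_0+1$ with $L_{u,\eps}(t)<\infty$.

(b) The solution $u$ has bounded width.

(c) For each $\eps\in(0,\frac12)$ and all large $t$ we have $L_{u,\eps}(t)\le\ell_\eps$, and $u_t(t,x)\ge m_\eps$ whenever $u(t,x)\in[\eps,1-\eps]$. Here $\ell_\eps,m_\eps>0$ depend only on $\eps,f_0,K$. Also, $u$ propagates with global mean speed in $[c_0,c_1]$ (see Definition \ref{D.2.1}).
\end{theorem}

{\it Remarks.} 1. Thus for $d\le3$, widths cannot be finite and yet unbounded in time. For $d\ge4$ they can, by \cite[Theorem 1.1(ii)]{Z}.

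2. Condition (a) holds if $u_0$ is large enough near some set $U$ and tends to $0$ as $\dist(x,U)\to\infty$. The geometry of $U$ and the rate of decay are arbitrary (see Remark 1 after Theorem \ref{T.2.3}).
\smallskip

Our starting point is that a solution which enters a region where it was very small must be almost increasing in time there, whatever the reaction is. We prove this via an energy inequality for $(u_t)_-:=\max\{-u_t,0\}$, obtained by comparing the energy of $u$ with that of its largest time-non-decreasing minorant. It shows that entire solutions which decay in a backward space-time cone are time-increasing. An extremal choice of a point with significant reaction then reduces the study of an arbitrary solution to that of such entire solutions. For these, a short chaining argument replaces the probabilistic analysis used in \cite{Z} for $d=3$.

Two ideas come directly from \cite{Z}. One is to compare the speed $c_0$ of the burned set with the smaller speed at which weak reaction can transport small values. The other is that dimension $3$ is critical because of the integrability of the reaction of an equilibrium against the Newtonian potential. Localized energy estimates for formally gradient PDE appear in Gallay and Slijep\v cevi\'c \cite{GS}. The weight we use is familiar from Gaussian bounds for heat kernels \cite{D}, and the identity for the energies of the maximum and minimum of two functions is a classical variational device (see, e.g., \cite{M}).

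\section{The Definitions and the Main Results}\label{S2}

Our hypothesis on the reaction is that of \cite{Z}, without monotonicity near $u=1$.

\medskip
{\it Hypothesis (H): $f:\R^d\times[0,1]\to\R$ is Lipschitz with constant $K\ge1$, it vanishes at $u=0,1$, and $f(x,u)\ge f_0(u)$. Here $f_0$ is Lipschitz, vanishes on $[0,\theta_0]\cup\{1\}$, and is positive on $(\theta_0,1)$, for some $\theta_0\in(0,1)$.}
\medskip

We call $f$ an \emph{ignition reaction} if also $f=0$ on $\R^d\times[0,\theta]$ for some $\theta>0$. We denote by $f_1$ any Lipschitz function with $f(x,u)\le f_1(u)$ which vanishes on $[0,\theta']\cup\{1\}$ and is positive on $(\theta',1)$, for some $\theta'\ge0$. For $j=0,1$, let $c_j$ be the minimal speed of traveling fronts for $f_j$ which connect $0$ and $1$. These fronts have profiles with negative derivatives, and $0<c_0\le c_1$ (see \cite{AW,Z}). The next two definitions are taken from \cite{Z}.

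\begin{definition}\label{D.2.1}
A solution $u$ \emph{propagates with global mean speed in $[c_0,c_1]$} if for all $\eps\in(0,\frac12)$ and $\delta>0$ there is $\tau_{\eps,\delta}$ such that for all large $t$ and all $\tau\ge\tau_{\eps,\delta}$,
\begin{equation}\label{2.1}
B_{(c_0-\delta)\tau}(\Omega_{u,\eps}(t))\subseteq\Omega_{u,1-\eps}(t+\tau),\qquad
\Omega_{u,\eps}(t+\tau)\subseteq B_{(c_1+\delta)\tau}(\Omega_{u,1-\eps}(t)).
\end{equation}
\end{definition}

\begin{definition}\label{D.2.2}
For $\zeta>0$ let $\alpha_f(x):=\inf\{v\in[0,1]\,|\,f(x,v)>\zeta v\}$, with $\inf\emptyset=\infty$. For $\eta>0$, the class $F(f_0,K,\zeta,\eta)$ consists of all $f$ satisfying (H) such that $f(x,v)\ge\eta$ whenever $\alpha_f(x)\le v\le\theta_0$.
\end{definition}

This class contains the classes $F(f_0,K,\theta,\zeta,\eta)$ from \cite{Z} for all $\theta\ge0$, and it includes monostable reactions. We will establish the following.

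\medskip
{\it Conclusion (C): For each $\eps\in(0,\frac12)$ there are $\ell_\eps,m_\eps>0$ and $T_\eps<\infty$ such that for all $t\ge T_\eps$,
\begin{equation}\label{2.2}
L_{u,\eps}(t)\le\ell_\eps,\qquad\text{and}\qquad u_t(t,x)\ge m_\eps\ \text{ whenever }u(t,x)\in[\eps,1-\eps].
\end{equation}
Moreover, $u$ propagates with global mean speed in $[c_0,c_1]$ for each $f_1$ as above.}

\bigskip\noindent{\bf Solutions of the Cauchy Problem}
\smallskip

With $\eps_0=\eps_0(f_0,K)\in(0,\frac12)$ from Lemma \ref{L.3.1} below, let
\[
Z_\eps(t,x):=\dist(x,\Omega_{u,1-\eps}(t))\in[0,\infty],\qquad Z:=Z_{\eps_0}.
\]

\begin{theorem}\label{T.2.3}
Let $d\le3$, $\zeta\in(0,c_0^2/4)$, $\eta>0$, and $f\in F(f_0,K,\zeta,\eta)$. Let $u\in[0,1]$ solve \eqref{1.1} with $t_0\in\R$, and assume one of the following.

(i) The reaction $f$ is ignition, and for each $\eps\in(0,\frac12)$ there is $t\ge t_0+1$ with $L_{u,\eps}(t)<\infty$.

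(ii) We have $u(t_1,\cdot)\le Ae^{-\lambda Z(t_1,\cdot)}$ for some $t_1\ge t_0+1$, $A>0$, and $\lambda>\frac12\big(c_0-\sqrt{c_0^2-4\zeta}\big)$.

\noindent Then (C) holds, with $\ell_\eps,m_\eps$ depending only on $\eps,f_0,K,\zeta,\eta$, and with $\tau_{\eps,\delta}$ depending in addition only on $\delta,f_1$.
\end{theorem}

{\it Remarks.} 1. Let $U\subseteq\R^d$ be non-empty, and let $u_0\ge\theta_0+\eps_1$ on $B_R(U)$, with $\eps_1>0$ and $R=R(f_0,\eps_1)$ from Lemma \ref{L.3.1}. Then $U\subseteq\Omega_{u,1-\eps}(t)$ for all large $t$, while $u(t,\cdot)$ is at most $e^{K(t-t_0)}$ times the heat evolution of $u_0$. Hence (i) holds if $f$ is ignition and $u_0(x)\to0$ as $\dist(x,U)\to\infty$. Similarly, (ii) holds if $u_0\le Ce^{-\lambda\dist(\cdot,U)}$. The spark-like and front-like data in \cite{Z} correspond to $U$ being a point and a half-space.

2. The condition on $u$ in (i) is also necessary for (C). In particular, (i) contains Theorems 2.4(i) and 2.5 of \cite{Z}.

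3. For monostable reactions and solutions which are not time-increasing, the width bounds in \cite{Z} depend on the solution, and no lower bound on $u_t$ is obtained. The upper bound on the speed given there for monostable reactions exceeds $c_1$. Part (ii) gives all of (C), and it allows slower decay than the rate $\sqrt\zeta$ required in \cite{Z}.

\bigskip\noindent{\bf Extensions to Higher Dimensions}
\smallskip

The dimension enters our proof only through the absence of the following objects. By a \emph{unit cube} we mean a set $k+[0,1)^d$ with $k\in\mathbb Z^d$.

\begin{definition}\label{D.2.4}
A \emph{fuse} for $f$ is an equilibrium $p\in[0,1]$ of \eqref{1.1} with $p\not\equiv1$, together with points $y_1,y_2,\dots$ in distinct unit cubes such that
\[
p(y_n)>\alpha_f(y_n)\quad\text{for all }n,\qquad\sup_n|y_n|/n<\infty.
\]
A family $\F$ of reactions satisfying (H) with the same $f_0,K$ is \emph{admissible} if it is translation invariant and closed under locally uniform limits, and there are $\zeta\in(0,c_0^2/4)$ and $a\in(0,1)$ such that each $f\in\F$ has $\alpha_f\ge a$ and has no fuse.
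\end{definition}

\begin{theorem}\label{T.2.5}
Theorem \ref{T.2.3} holds in all dimensions if $F(f_0,K,\zeta,\eta)$ is replaced by an admissible family $\F$. The constants then depend on $\F$ in place of $f_0,K,\zeta,\eta$.
\end{theorem}

{\it Remark.} The all-dimensional result \cite[Theorem 2.7]{Z} assumes a uniform bound on $\sum_n(1+|y_n-x|)^{-1}$ for all such $p$ and $y_n$, which is stronger than the absence of fuses. That theorem also allows sign-changing reactions and general equilibria in place of $0$ and $1$, which we do not treat here.
\smallskip

Enough periodicity can replace the absence of fuses.

\begin{theorem}\label{T.2.6}
Let $d\ge4$, $\zeta\in(0,c_0^2/4)$, $\eta>0$, and $f\in F(f_0,K,\zeta,\eta)$. Assume that $f$ is periodic in $x$ with respect to $d-2$ linearly independent vectors. If $u_0\in[0,1]$ is compactly supported and $u\to1$ locally uniformly as $t\to\infty$, then (C) holds (with constants that may depend on $f,u$).
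\end{theorem}

{\it Remark.} The counter-example in \cite{Z} is independent of $x_1$, so for $d=4$ one cannot replace $d-2$ by $d-3$.

\bigskip\noindent{\bf Time Monotonicity and Entire Solutions}
\smallskip

In the last two results we do not assume (H). We only require $f$ to be Lipschitz on $\R^d\times[0,1]$ with $f(\cdot,0)\equiv0$, and we let $K_-\ge0$ be such that $f(x,v)\ge-K_-v$.

\begin{theorem}\label{T.2.7}
If $d\ge1$ and $u\in[0,1]$ solves \eqref{1.1}, then for all $t_1>t_0$ and $\mu>0$,
\begin{equation}\label{2.3}
\int_{t_1}^\infty\!\!\int_{\R^d}e^{-\mu|x|-\mu^2(t-t_1)}(u_t)_-^2\,dx\,dt\le\int_{\R^d}e^{-\mu|x|}\big(|\nabla u|^2+K_-u^2\big)(t_1,x)\,dx.
\end{equation}
\end{theorem}

Note that no upper bound on $f$ or $f_u$ appears in \eqref{2.3}.

\begin{theorem}\label{T.2.8}
Let $u\in[0,1]$ be an entire solution of \eqref{1.1}, and assume one of the following.

(i) For some $\gamma>0$ we have $\sup_{|x|\le\gamma|t|}u(t,x)=o(|t|^{-d/4})$ as $t\to-\infty$.

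(ii) We have $d\le2$ and $f\ge0$.

\noindent Then either $u_t>0$ everywhere or $u_t\equiv0$.
\end{theorem}

{\it Remarks.} 1. Time monotonicity of transition fronts and transition solutions was proved in \cite{BH} and \cite[Theorem 2.11]{Z} for $f$ non-increasing near both limiting states. Related results are due to Grenier and Hamel \cite{GH} for KPP reactions, and to Liang, Xu, Zhou, and Zhou \cite{LXZZ} for linear equations. Open problem 1 in \cite{Z} asks whether the monotonicity hypothesis on $f$ can be dropped. Theorem \ref{T.2.8} answers this affirmatively when $d\le2$ and $f\ge0$, and in general under the decay condition (i). The remaining cases stay open.

2. Part (ii) fails for $d\ge3$. For certain $q$, the equation $u_t=\Delta u+u^q$ has positive bounded solutions which tend to $0$ as $t\to\pm\infty$ \cite{FY}, and these can be scaled to lie in $[0,1]$.

\bigskip\noindent{\bf Organization of the Paper}
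\smallskip

Section \ref{S3} collects preliminary lemmas. Theorems \ref{T.2.7} and \ref{T.2.8} are proved in Section \ref{S4}, which is independent of the other proofs. Section \ref{S5} contains the main pointwise estimate. From it we derive Theorems \ref{T.1.1}, \ref{T.2.3}, and \ref{T.2.5} in Section \ref{S6}, and Theorem \ref{T.2.6} in Section \ref{S7}.

\section{Preliminaries}\label{S3}

All solutions below take values in $[0,1]$. By parabolic regularity, $u_t,\nabla u,D^2u$ are bounded and H\"older continuous on $[t_1,\infty)\times\R^d$, with bounds depending only on $d,K,t_1-t_0$. So any sequence of pairs $(f_n,u_n)$ with the same $K$ and with initial times tending to $-\infty$ has a subsequence along which $f_n$ converge locally uniformly to some $f$, and $u_n$ converge in $C^{1,2}_{\rm loc}$ to an entire solution for $f$.

We quote the following spreading result. It is \cite[Lemma 3.1]{Z} with $\theta=0$, and it rests on \cite{AW}, as does its last claim.

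\begin{lemma}\label{L.3.1}
There is $\eps_0=\eps_0(f_0,K)\in(0,\frac12)$ such that for each $c\in(0,c_0)$ and $\eps>0$ there is $\tau(c,\eps)\ge0$, depending also on $f_0,K$, with the following property. If $f$ satisfies (H) and $u(t_1,x)\ge1-\eps_0$ for some $t_1\ge t_0+1$, then
\[
u(t,y)\ge1-\eps\qquad\text{whenever }t\ge t_1+\tau(c,\eps)\text{ and }|y-x|\le c(t-t_1).
\]
The same holds with $t_1=t_0$ (and $\tau$ depending also on $\eps_1$) if instead $u_0\ge\theta_0+\eps_1$ on $B_R(x)$, for some $\eps_1>0$ and a large enough $R=R(f_0,\eps_1)$.
\end{lemma}

Let $G_t$ be the heat kernel. For any $\lambda,\delta>0$ there is $C$ such that for all $t>0$,
\begin{equation}\label{3.1}
\int G_t(y)e^{\lambda|y|}dy\le Ce^{(\lambda^2+\delta)t},\qquad\text{hence}\qquad G_t*e^{-\lambda\rho}\le Ce^{(\lambda^2+\delta)t}e^{-\lambda\rho}
\end{equation}
for each $1$-Lipschitz $\rho:\R^d\to\R$. Indeed, given $\lambda'>\lambda$, there are finitely many unit vectors $e_j$ with $\lambda|y|\le\lambda'\max_jy\cdot e_j$, and $\int G_t(y)e^{\lambda'y\cdot e_j}dy=e^{\lambda'^2t}$.

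Given $\zeta<c_0^2/4$, we fix for the rest of the paper
\[
\lambda_0:=\frac{c_0}2,\qquad\zeta'\in(\zeta,\lambda_0^2),\qquad\text{and $b,c$ with}\quad\lambda_0+\frac{\zeta'}{\lambda_0}<b<c<c_0.
\]
We say that $(t,x)$ is \emph{active} for $u$ if $f(x,u(t,x))>\zeta u(t,x)$. By continuity of $f$, this implies $u(t,x)>\alpha_f(x)$.

We will use pairs $h\ge0$, $\zeta_*\in[\zeta,\zeta']$ such that for all $x,v$,
\begin{equation}\label{3.2}
f(x,v)\le K(v-h)_+,\qquad\text{and}\qquad f(x,v)\le\zeta_*(v-h)_+\ \text{ if }f(x,v)\le\zeta v.
\end{equation}
This always holds for $(h,\zeta_*)=(0,\zeta)$. If $f=0$ on $\R^d\times[0,\theta]$, it also holds for $\zeta_*=\zeta'$ and any $h\le\theta(1-\zeta/\zeta')$. The first inequality in \eqref{3.2} gives
\begin{equation}\label{3.3}
u(t+s,\cdot)\le h+e^{Ks}G_s*(u(t,\cdot)-h)_+.
\end{equation}

\begin{lemma}\label{L.3.2}
There is $C_1\ge1$, depending only on $d,K,\lambda_0,\zeta',b$, such that the following holds. Assume (H) and \eqref{3.2}, and let $t>t_1>t_0$, $x\in\R^d$, and $R\in\R$. If $|x-y|\ge R+b(t-s)$ for all active $(s,y)$ with $t_1<s<t$, then
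\[
u(t,x)\le h+e^{\zeta_*(t-t_1)}\big[G_{t-t_1}*(u(t_1,\cdot)-h)_+\big](x)+C_1e^{-\lambda_0R}.
\]
\end{lemma}

\begin{proof}
If $\chi$ is the characteristic function of the active set, then $f(x,u)\le\zeta_*(u-h)_++K\chi$. Hence $u\le h+V$, where $V\ge0$ solves $V_t=\Delta V+\zeta_*V+K\chi$ with $V(t_1,\cdot)=(u(t_1,\cdot)-h)_+$. For $t_1<s<t$ we have $\chi(s,y)\le e^{\lambda_0(|x-y|-R-b(t-s))}$. So by \eqref{3.1}, the source term in Duhamel's formula for $V(t,x)$ is at most
\[
CKe^{-\lambda_0R}\int_0^\infty e^{(\zeta'+\lambda_0^2+\delta-\lambda_0b)s}\,ds.
\]
The integral is finite for small $\delta>0$.
\end{proof}

The next lemma is a variant of \cite[Lemma 3.4]{Z}.

\begin{lemma}\label{L.3.3}
Let $f\in F(f_0,K,\zeta,\eta)$, let $p\not\equiv1$ be an equilibrium, and let $y_n$ be points in distinct unit cubes with $p(y_n)>\alpha_f(y_n)$. Then
\begin{equation}\label{3.4}
\sum_n(1+|y_n|)^{2-d}<\infty.
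\end{equation}
If $d\le3$ and $\zeta<c_0^2/4$, then $F(f_0,K,\zeta,\eta)$ is admissible.
\end{lemma}

\begin{proof}
Let $\kappa':=\min\{\eta,\zeta\theta_0\}$. If $\alpha_f(x)<\infty$, then $f(x,\cdot)\ge\kappa'$ on $[\alpha_f(x),\max\{\alpha_f(x),\theta_0\}]$. Therefore $f(x,\cdot)\ge\kappa'/2$ up to distance $\kappa'/2K$ to the right of this interval. Using $f\ge f_0$ for larger values, we find $\kappa>0$ such that $f(x,v)\ge\kappa$ whenever $\alpha_f(x)\le v\le1-\eps_0$.

Lemma \ref{L.3.1} shows that $p<1-\eps_0$. Since $g(x):=f(x,p(x))\ge0$ is Lipschitz, there is $r\in(0,1)$ with $g\ge\kappa/2$ on each $B_r(y_n)$. From $p=G_t*p+\int_0^tG_s*g\,ds$ we obtain
\[
\int_{\R^d}\Big(\int_0^\infty G_s(x)\,ds\Big)g(x)\,dx\le1.
\]
The inner integral is bounded below by a positive multiple of $(1+|x|)^{2-d}$ (it is infinite if $d\le2$), and the balls $B_r(y_n)$ have bounded overlap. This proves \eqref{3.4}, which rules out fuses for $d\le3$.

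The class is translation invariant, and $f(x,v)\le Kv$ gives $\alpha_f\ge a:=\min\{\theta_0,\eta/K\}$. Finally, let $f_n\to f$ locally uniformly, with $f_n$ in the class. If $f(x,v)>\zeta v$, then $\alpha_{f_n}(x)\le v$ for large $n$, so $f(x,\cdot)\ge\eta$ on $[v,\theta_0]$. By continuity, $f(x,\cdot)\ge\eta$ on $[\alpha_f(x),\theta_0]$ if $\alpha_f(x)<\theta_0$. If $\alpha_f(x)=\theta_0$, then either $\alpha_{f_n}(x)\le\theta_0$ for infinitely many $n$, and again $f(x,\theta_0)\ge\eta$, or we only know that $f(x,\theta_0)=\zeta\theta_0$. To cover this borderline case, note that the limit always satisfies $\alpha_f\ge a$ and $f(x,\cdot)\ge\kappa'$ on $[\alpha_f(x),\theta_0]$. We may and will assume $\eta\le\zeta\theta_0$, since decreasing $\eta$ only enlarges the class. Then $\kappa'=\eta$ and the class is closed.
\end{proof}

In view of the last step, the normalization $\eta\le\zeta\theta_0$ is in force from now on, including in the admissibility claim of Lemma \ref{L.3.3}.

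\section{Proofs of Theorems \ref{T.2.7} and \ref{T.2.8}}\label{S4}

We first prove an inequality on regions below Lipschitz graphs.

\begin{lemma}\label{L.4.1}
Let $u$ be as in Theorem \ref{T.2.7}, with $t_0<0$. If $\phi:\R^d\to[0,\infty)$ is Lipschitz and compactly supported, then
\[
\int_{\R^d}\int_0^{\phi(x)}(u_t)_-^2\,dt\,dx\le\frac12\int_{\{\phi>0\}}\Big[\big(|\nabla u|^2+K_-u^2\big)(0,x)+|\nabla\phi(x)|^2(u_t)_-^2(\phi(x),x)\Big]dx.
\]
\end{lemma}

\begin{proof}
For Lipschitz $v:\R^d\to[0,1]$ define, almost everywhere,
\[
E[v](x):=\tfrac12|\nabla v(x)|^2-\int_0^{v(x)}f(x,s)\,ds.
\]
The gradients of two Lipschitz functions agree a.e.\ on the set where the functions agree. Hence
\begin{equation}\label{4.1}
E[\max\{v,w\}]+E[\min\{v,w\}]=E[v]+E[w]\qquad\text{a.e.}
\end{equation}

Let $N\in\mathbb N$, $\beta:=N^{-1}\max\phi$, and $s_k:=k\beta$. All error terms below refer to $N\to\infty$ and are uniform in $k$ and $x$. For $0\le k\le N$ put
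\[
u_k(x):=u(\min\{s_k,\phi(x)\},x),\qquad w_k:=\min_{k\le j\le N}u_j,\qquad D_k:=E[u_k]-E[w_k].
\]
Then $w_k=u_k$ on $\{\phi\le s_k\}$, so $D_k=0$ a.e.\ there. In particular, $D_N=0$. Since $0\le w_0\le u(0,\cdot)$ and $f(x,s)\ge-K_-s$, we also have
\begin{equation}\label{4.2}
\int D_0\,dx\le\frac12\int_{\{\phi>0\}}\big(|\nabla u|^2+K_-u^2\big)(0,x)\,dx.
\end{equation}

For $k<N$ let $q_k:=u_k-u_{k+1}$ and
\[
z_k:=\max\{u_k,w_{k+1}\}-u_{k+1}=\max\{q_k,\,w_{k+1}-u_{k+1}\}.
\]
The function $z_k$ is Lipschitz and vanishes on $\{\phi\le s_k\}$. Because $w_{k+1}\le u_{k+1}$, either $z_k=q_k\ge0$ or $q_k\le z_k\le0$. Thus
\begin{equation}\label{4.3}
|z_k|\le|q_k|=O(\beta),\qquad q_kz_k\ge(q_k)_+^2.
\end{equation}
As $w_k=\min\{u_k,w_{k+1}\}$, the identity \eqref{4.1} yields
\[
D_k-D_{k+1}=E[u_{k+1}+z_k]-E[u_{k+1}].
\]
Write $u_{k+1}=u(s_{k+1},\cdot)+r_k$, so that $r_k=O(\beta)$ on $\{\phi>s_k\}$. We expand the right-hand side, use that $f$ is Lipschitz, and integrate the term $\nabla u(s_{k+1},\cdot)\cdot\nabla z_k$ by parts. By \eqref{1.1}, this gives
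\begin{equation}\label{4.4}
\int(D_k-D_{k+1})\,dx=\int\Big[-u_t(s_{k+1},x)z_k+\nabla r_k\cdot\nabla z_k+\tfrac12|\nabla z_k|^2\Big]dx+O(\beta^2).
\end{equation}
The integrand on the right vanishes a.e.\ on $\{\phi\le s_k\}$. We bound it below on the two remaining sets.

On $\{\phi\ge s_{k+1}\}$ we have $r_k=0$, so $\nabla r_k=0$ a.e., and $q_k=-\beta u_t(s_{k+1},x)+o(\beta)$. By \eqref{4.3}, the integrand is a.e.\ at least
\[
\beta(u_t)_-^2(s_{k+1},x)-o(\beta).
\]

On $S_k:=\{s_k<\phi<s_{k+1}\}$ we have $w_{k+1}=u_{k+1}$, so $z_k=(q_k)_+$. The integrand therefore vanishes a.e.\ where $q_k\le0$. Where $q_k>0$, it is at least $-\frac12|\nabla r_k|^2-O(\beta)$. At these points $u(s_k,x)>u(\phi(x),x)$, so $u_t(\phi(x),x)\le o(1)$. Moreover, a.e.\ on $S_k$,
\[
\nabla r_k=u_t(\phi(x),x)\nabla\phi+(\nabla u)(\phi(x),x)-(\nabla u)(s_{k+1},x)=u_t(\phi(x),x)\nabla\phi+o(1).
\]
So a.e.\ on $S_k$, the integrand is at least
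\[
-\tfrac12|\nabla\phi(x)|^2(u_t)_-^2(\phi(x),x)-o(1).
\]

The sets $S_k$ are disjoint subsets of the bounded set $\{\phi>0\}$. Summing \eqref{4.4} over $k$ now gives
\[
\int D_0\,dx\ge\sum_{k=0}^{N-1}\beta\int_{\{\phi\ge s_{k+1}\}}(u_t)_-^2(s_{k+1},x)\,dx-\frac12\int_{\{\phi>0\}}|\nabla\phi|^2(u_t)_-^2(\phi(x),x)\,dx-o(1).
\]
The sum converges to the left-hand side in the lemma as $N\to\infty$, and \eqref{4.2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.2.7}]
Assume $t_1=0$. Let $I$ and $J$ be the left and right sides of \eqref{2.3}. Both are finite because $u_t$ and $\nabla u$ are bounded. Apply Lemma \ref{L.4.1} with $\phi(x)=(\sigma-|x|/\mu)_+$, for which $|\nabla\phi|=1/\mu$ a.e.\ on $\{\phi>0\}$. Then multiply by $\mu^2e^{-\mu^2\sigma}$ and integrate over $\sigma>0$. By Fubini's theorem, the left-hand side becomes $I$, and the term at time $0$ becomes $J/2$. After the substitution $t=\sigma-|x|/\mu$, the last term becomes $I/2$. Hence $I\le J$.
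\end{proof}

\begin{proof}[Proof of Theorem \ref{T.2.8}]
Take $\mu=|t_1|^{-1/2}$ in \eqref{2.3} and let $t_1\to-\infty$. The weight on the left converges to $e^{-1}$ pointwise, so Fatou's lemma gives
\begin{equation}\label{4.5}
\int_\R\int_{\R^d}(u_t)_-^2\,dx\,dt\le e\liminf_{t\to-\infty}\int_{\R^d}e^{-|x|/\sqrt{|t|}}\big(|\nabla u|^2+K_-u^2\big)(t,x)\,dx.
\end{equation}
We will show that the right-hand side is zero.

(i) Since $|f(x,u)|\le Ku$, interior estimates give $|\nabla u(t,x)|\le C\sup_{[t-1,t]\times B_1(x)}u$. Therefore $|\nabla u|^2+K_-u^2=o(|t|^{-d/2})$ for $|x|\le\gamma|t|/2$. The integral of the weight is $O(|t|^{d/2})$, and its integral over $\{|x|>\gamma|t|/2\}$ tends to $0$. The claim follows.

(ii) Now $K_-=0$ and $(\partial_t-\Delta)(1-u)^2\le-2|\nabla u|^2$. Duhamel's formula thus yields
\begin{equation}\label{4.6}
\int_{-\infty}^0\int_{\R^d}G_{|t|}(x-y)|\nabla u(t,x)|^2\,dx\,dt\le\tfrac12\qquad\text{for each }y\in\R^d.
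\end{equation}
In particular, the integral of $|\nabla u|^2$ over $[-2T,-T]\times B_{\sqrt T}(y)$ is at most $CT^{d/2}$ for each $y$. Consider
\[
\frac1T\int_{-2T}^{-T}\int_{\R^d}e^{-|x|/\sqrt{2T}}|\nabla u|^2\,dx\,dt.
\]
Covering $\R^d$ by such balls, we see that the contribution of $\{|x|>R\sqrt T\}$ is at most $\omega(R)T^{d/2-1}$, where $\omega(R)\to0$ as $R\to\infty$. For fixed $R$, the contribution of $\{|x|\le R\sqrt T\}$ is $o(T^{d/2-1})$ as $T\to\infty$, because the integral \eqref{4.6} with $y=0$ converges. Since $d\le2$, the above average tends to $0$, and the claim follows.

So $u_t\ge0$ in both cases. The differences $v:=u(\cdot+s,\cdot)-u\ge0$ with $s>0$ satisfy $v_t\ge\Delta v-Kv$. Dividing by $s$ and letting $s\to0$, we get $u_t(t,\cdot)\ge e^{-K(t-t')}G_{t-t'}*u_t(t',\cdot)$ for $t'<t$. Hence if $u_t$ vanishes at some point, it vanishes at all earlier times, and then $u_t\equiv0$ by uniqueness.
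\end{proof}

\section{Bounded Widths for General Solutions}\label{S5}

In this section $\F$ is admissible and $f\in\F$. In particular, $u>a$ at active points.

\begin{lemma}\label{L.5.1}
Let $u\not\equiv0$ be an entire solution such that for some $C$,
\begin{equation}\label{5.1}
u(t,x)\le Ce^{\lambda_0(|x|+ct)}\qquad\text{for all }t\le0\text{ and }x\in\R^d.
\end{equation}
Then $u_t>0$, and $u\to1$ locally uniformly as $t\to\infty$.
\end{lemma}

\begin{proof}
Theorem \ref{T.2.8}(i) with $\gamma=c/2$ gives $u_t>0$, because \eqref{5.1} rules out non-zero equilibria. So $u>0$, and $u(t,\cdot)$ converges locally uniformly to an equilibrium $p>u$ as $t\to\infty$. We assume $p\not\equiv1$ and construct a fuse.

Use Lemma \ref{L.3.2} with $(h,\zeta_*)=(0,\zeta)$ and let $t_1\to-\infty$. The term involving $u(t_1,\cdot)$ tends to $0$ by \eqref{3.1}, \eqref{5.1}, and $\zeta+\lambda_0^2<\lambda_0c$. Thus
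\begin{equation}\label{5.2}
u(t,x)>C_1e^{-\lambda_0R}\quad\Longrightarrow\quad|x-y|<R+b(t-s)\ \text{ for some active $(s,y)$ with }s<t.
\end{equation}

For a unit cube $Q$, let $t_Q$ be the infimum of all $s$ such that $(s,y)$ is active for some $y\in Q$. Then $t_Q>-\infty$ by \eqref{5.1}. If $t_Q<\infty$, there is $x_Q\in\bar Q$ with $u(t_Q,x_Q)\ge a$, and there is $y_Q\in Q$ with $p(y_Q)>\alpha_f(y_Q)$.

Since $u(0,0)>0$, \eqref{5.2} provides a cube $Q_1$ with $t_{Q_1}<0$. Fix $r>0$ with $C_1e^{-\lambda_0r}<a$. Given $Q_n$, write $(t_n,x_n):=(t_{Q_n},x_{Q_n})$, apply \eqref{5.2} at this point with $R=r$, and let $Q_{n+1}$ be the cube containing the resulting $y$. Then
\[
t_{n+1}<t_n,\qquad|x_{n+1}-x_n|\le r+\sqrt d+b(t_n-t_{n+1}).
\]
So the cubes $Q_n$ are distinct, and
\[
|x_n|\le|x_1|+(r+\sqrt d)n+b|t_n|.
\]
On the other hand, $u(t_n,x_n)\ge a$ and \eqref{5.1} give $c|t_n|\le|x_n|+\lambda_0^{-1}\ln(C/a)$. Because $b<c$, these two inequalities yield $\sup_n|x_n|/n<\infty$. Hence $p$ and the points $y_{Q_n}$ form a fuse, a contradiction.
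\end{proof}

By compactness, we obtain a local version of this lemma which applies to all solutions.

\begin{lemma}\label{L.5.2}
There is $T_0=T_0(\F)\ge1$ such that the following holds. Let $u$ solve \eqref{1.1} on $(s-T_0,\infty)\times\R^d$, let $u(s,y)\ge a$, and let
\[
u(s',y')\le T_0^{-1}+C_1e^{\lambda_0(|y'-y|-c(s-s'))}\qquad\text{for }(s',y')\in(s-T_0,s]\times B_{T_0}(y).
\]
Then $u(s+T_0,y)\ge1-\eps_0$.
\end{lemma}

\begin{proof}
Otherwise there are counter-examples $(f_n,u_n)$ with $T_0=n$, and after a translation $(s,y)=(0,0)$. A subsequence converges to some $f\in\F$ and an entire solution $u$ which satisfies $u(0,0)\ge a$ and \eqref{5.1}. By Lemma \ref{L.5.1}, $u(t_*,0)>1-\eps_0$ for some $t_*>0$. The same then holds for $u_n$ with large $n$ in the subsequence, and Lemma \ref{L.3.1} gives $u_n(n,0)\ge1-\eps_0$ for all large such $n$. This is a contradiction.
\end{proof}

We can now prove our main estimate. Let $h_0:=\frac12\min\{a,T_0^{-1}\}$.

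\begin{theorem}\label{T.5.3}
For each $\eps\in(0,\frac12)$ there is $C_\eps\ge1$, depending only on $\eps$ and $\F$, such that the following holds. Let $h\in[0,h_0]$ and $\zeta_*\in[\zeta,\zeta']$ satisfy \eqref{3.2}, and let $\lambda>0$ satisfy $\lambda+\zeta_*/\lambda<c_0$. Assume that for some $t_1\ge t_0+1$ and $A>0$,
\begin{equation}\label{5.3}
u(t_1,\cdot)\le h+Ae^{-\lambda Z(t_1,\cdot)}.
\end{equation}
Then for each $\nu>0$ there is $T=T(\F,\eps,\nu,\lambda,\zeta_*,A)$ such that
\[
u(t,x)\le h+\nu+C_\eps e^{-\lambda_0Z_\eps(t,x)}\qquad\text{for all }t\ge t_1+T\text{ and }x\in\R^d.
\]
\end{theorem}

\begin{proof}
Assume $t_1=0$. If $\Omega_{u,1-\eps_0}(0)=\emptyset$, then $u\le h$ for $t\ge0$ by \eqref{3.3}. So we may assume that $Z(0,\cdot)$ is finite. Let $M:=T_0+\tau(c,\eps)$, and pick $\sigma>0$ with
\[
e^{KT_0}\sigma<h_0\qquad\text{and}\qquad e^{KM}\sigma\le\nu.
\]

\emph{Step 1: The initial data.} Fix $c_*\in[c,c_0)$ with $c_*>\lambda+\zeta_*/\lambda$. By \eqref{3.1} and \eqref{5.3},
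\[
I(t,x):=e^{\zeta_*t}\big[G_t*(u(0,\cdot)-h)_+\big](x)\le CAe^{-\lambda(Z(0,x)-c_*t)}.
\]
Hence there is $R_*>0$ such that the sets $W(t):=\{x\,|\,Z(0,x)\le c_*t+R_*\}$ satisfy
\begin{equation}\label{5.4}
I(s',y')\le\sigma\qquad\text{whenever }y\notin W(s),\ 0\le s'\le s,\text{ and }|y'-y|\le T_0.
\end{equation}
Lemma \ref{L.3.1} with a speed in $(c_*,c_0)$ provides $T_*>0$ such that
\begin{equation}\label{5.5}
W(t)\subseteq\Omega_{u,1-\eps}(t+M)\qquad\text{for all }t\ge T_*.
\end{equation}

\emph{Step 2: The extremal active point.} Fix $t\ge T_*$ and $x$ such that $r:=Z_\eps(t+M,x)>0$. Let $\mathcal A$ be the set of active points in $(0,t)\times\R^d$. We claim that
\begin{equation}\label{5.6}
|x-y|\ge r+c(t-s)\qquad\text{for all }(s,y)\in\mathcal A.
\end{equation}
Assume $\mathcal A\neq\emptyset$, and let $(s,y)$ minimize $|x-y|+cs$ over the closure of $\mathcal A$. Then $u(s,y)\ge a$. It suffices to show that
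\begin{equation}\label{5.7}
\{y'\,|\,|y'-y|\le c(t-s)\}\subseteq\Omega_{u,1-\eps}(t+M).
\end{equation}
Indeed, \eqref{5.7} and $r>0$ give the inequality in \eqref{5.6} for the minimizer, and hence on all of $\mathcal A$.

If $y\in W(s)$, then the ball in \eqref{5.7} lies in $W(t)$ because $c\le c_*$. In this case \eqref{5.7} follows from \eqref{5.5}.

Now let $y\notin W(s)$. Then $s>T_0$, since otherwise \eqref{3.3} and \eqref{5.4} would give $u(s,y)\le h+e^{KT_0}\sigma<a$. By minimality, each $(s'',y'')\in\mathcal A$ satisfies $|y-y''|\ge c(s-s'')$. So if $(s',y')\in(s-T_0,s]\times B_{T_0}(y)$, then each active $(s'',y'')$ with $0<s''<s'$ satisfies
\[
|y'-y''|\ge\big[c(s-s')-|y'-y|\big]+b(s'-s'').
\]
Lemma \ref{L.3.2} and \eqref{5.4} therefore yield
\[
u(s',y')\le h+\sigma+C_1e^{\lambda_0(|y'-y|-c(s-s'))}.
\]
As $h+\sigma\le T_0^{-1}$, Lemma \ref{L.5.2} shows that $u(s+T_0,y)\ge1-\eps_0$. Then \eqref{5.7} follows from Lemma \ref{L.3.1} and the choice of $M$.

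\emph{Step 3: Conclusion.} For $t,x$ as in Step 2 we have $x\notin W(t)$ by \eqref{5.5}, so $I(t,x)\le\sigma$. Thus \eqref{5.6} and Lemma \ref{L.3.2} give
\[
u(t,x)\le h+\sigma+C_1e^{-\lambda_0Z_\eps(t+M,x)}.
\]
This also holds when $Z_\eps(t+M,x)=0$, because $C_1\ge1$. The function $Z_\eps(t+M,\cdot)$ is $1$-Lipschitz, so \eqref{3.3} with $s=M$ yields
\[
u(t+M,\cdot)\le h+\nu+C_\eps e^{-\lambda_0Z_\eps(t+M,\cdot)},\qquad C_\eps:=C_1e^{KM}\int G_M(y)e^{\lambda_0|y|}dy.
\]
This is the claim, with $T:=T_*+M$.
\end{proof}

\section{Proofs of Theorems \ref{T.1.1}, \ref{T.2.3}, and \ref{T.2.5}}\label{S6}

Theorem \ref{T.2.3} follows from Theorem \ref{T.2.5} and Lemma \ref{L.3.3}. In Theorem \ref{T.1.1}, the implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are trivial. Since $f(x,v)\le K(v-\theta_0)_+$ there, we have $\alpha_f>\theta_0$, so $f\in F(f_0,K,\zeta,\eta)$ for all $\zeta,\eta>0$. Hence (a)$\Rightarrow$(c) is Theorem \ref{T.2.3}(i) with $\zeta=c_0^2/8$ and $\eta=\zeta\theta_0$. It remains to prove Theorem \ref{T.2.5}.

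We first show that for all $\eps\in(0,\frac12)$ and $\kappa>0$,
\begin{equation}\label{6.1}
u(t,\cdot)\le\kappa+C_\eps e^{-\lambda_0Z_\eps(t,\cdot)}\qquad\text{for all large }t.
\end{equation}
In case (ii) we may decrease $\lambda$ so that $\lambda\le\lambda_0$, and then $\lambda+\zeta/\lambda<c_0$. So Theorem \ref{T.5.3} applies with $(h,\zeta_*)=(0,\zeta)$. In case (i) let
\[
h:=\min\{\kappa/2,\ h_0,\ \eps_0,\ \theta(1-\zeta/\zeta')\},
\]
and take $t_1\ge t_0+1$ with $L:=L_{u,h}(t_1)<\infty$. If $u(t_1,x)\ge h$, then $Z(t_1,x)\le L$. Hence \eqref{5.3} holds with $\lambda=\lambda_0$ and $A=e^{\lambda_0L}$, and Theorem \ref{T.5.3} applies with $\zeta_*=\zeta'$ and $\nu=\kappa/2$. This proves \eqref{6.1}, from which we now derive (C).

\medskip\noindent{\bf The width.}
Taking $\kappa=\eps/2$ in \eqref{6.1} gives the first claim in \eqref{2.2}, with
\[
\ell_\eps:=\lambda_0^{-1}\ln(2C_\eps/\eps).
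\]

\medskip\noindent{\bf The time derivative.}
Fix $\eps$. We claim that for some $n=n(\eps,\F)$ there is no $f_n\in\F$ with a solution $u_n$ on $(-n-1,\infty)\times\R^d$ such that
\[
u_n\le\tfrac1n+C_{\eps_0}e^{-\lambda_0Z^n}\ \text{ on }[-n,0]\times\R^d,\qquad u_n(0,0)\in[\eps,1-\eps],\qquad(u_n)_t(0,0)<\tfrac1n.
\]
Here $Z^n$ is the function $Z$ for $u_n$. By \eqref{6.1} and translation invariance, this yields the second claim in \eqref{2.2} with $m_\eps:=1/n$.

Suppose that such pairs exist for all $n$. Since $u_n(0,0)<1-\frac\eps2$, Lemma \ref{L.3.1} shows that $Z^n(t,0)\ge c|t|$ for $-n\le t\le-\tau(c,\frac\eps2)$. Hence $Z^n(t,x)\ge c|t|-|x|$ for these $t$. A subsequential limit is then an entire solution $\tilde u$, for a reaction in $\F$, which satisfies \eqref{5.1} for some $C$. It has $\tilde u(0,0)\ge\eps$ and $\tilde u_t(0,0)\le0$, contradicting Lemma \ref{L.5.1}.

\medskip\noindent{\bf The lower bound on the speed.}
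The inclusions \eqref{2.1} become stronger as $\eps,\delta$ decrease, so assume $\eps\le\eps_0$ and $\delta<c_0$. For large $t$, each point of $\Omega_{u,\eps}(t)$ is within distance $\ell_\eps$ of $\Omega_{u,1-\eps_0}(t)$. By Lemma \ref{L.3.1}, the first inclusion in \eqref{2.1} holds for $\tau\ge\max\{\tau(c_0-\frac\delta2,\eps),\,2\ell_\eps/\delta\}$.

\medskip\noindent{\bf The upper bound on the speed.}
We use a radial barrier as in \cite[Lemma 3.2]{Z}. Since $f$ need not be ignition, we first construct a profile whose tail matches \eqref{6.1}. Fix $\delta>0$ and let
\[
g(v):=\min\{f_1(v),\ \zeta v+K(v-a)_+\}.
\]
Then $f(x,v)\le g(v)\le f_1(v)$, and $g(v)\le\zeta v$ for $v\le a$. Let $U_1$ be the profile of a front for $f_1$ with speed $c_1$, and put $P_1:=-U_1'\circ U_1^{-1}$. On $(0,1)$ we have $P_1>0$ and $P_1'+f_1/P_1=c_1$. Also $P_1(0+)=0$, so $P_1(v)\le c_1v$.

Let $v_0:=ae^{-c_1/\delta}$. Define $P(v):=\lambda_0v$ on $(0,v_0]$, and continue $P$ as the solution of
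\[
P'=c_1+\delta-g/P.
\]
Because $\lambda_0+\zeta/\lambda_0<c_1$, this solution exists on $[v_0,a]$ and satisfies $P(v)\ge\lambda_0v$ there. The difference $Q:=P_1-P$ satisfies
\[
Q'\le-\delta+\frac{gQ}{PP_1}.
\]
Suppose $Q>0$ on $[v_0,a]$. Then $\zeta<\lambda_0^2$ gives $Q'\le-\delta+Q/v$, that is, $(Q/v)'\le-\delta/v$. This yields $Q(a)/a<c_1-\delta\ln(a/v_0)=0$, which is absurd. So $Q\le0$ somewhere in $[v_0,a]$. Since $Q'\le-\delta$ wherever $Q\le0$, we get $P(v)\ge P_1(v)+\delta(v-a)$ for $v\in[a,1)$. Thus $P$ is positive and Lipschitz on $(0,1]$, and
\begin{equation}\label{6.2}
P'+g/P\le c_1+\delta\qquad\text{on }(0,1)\setminus\{v_0\}.
\end{equation}
Let $U$ solve $U'=-P(U)$ on $[0,\infty)$ with $U(0)=1$, and let $\xi_0:=U^{-1}(v_0)$. Then $U\in C^{1,1}$ decreases to $0$, and $U(\xi)\ge v_0e^{-\lambda_0\xi}$.

Put $\rho(x):=(|x|^2+d^2\delta^{-2})^{1/2}$, so that $\Delta\rho\le\delta$ and $1-|\nabla\rho|^2=d^2\delta^{-2}\rho^{-2}$. For $\tau>0$ and $s\in[0,\tau]$ let
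\[
\xi(s,x):=(c_1+4\delta)\tau-(c_1+3\delta)s-\rho(x),\qquad V:=U(\xi)\ \text{ on }\{\xi\ge0\}.
\]
By \eqref{6.2}, with $P,P'$ evaluated at $V$, we have a.e.
\[
V_s-\Delta V-g(V)=P\Big[c_1+3\delta-\Delta\rho-P'|\nabla\rho|^2-\frac{g(V)}P\Big]\ge P\big[\delta+P'(1-|\nabla\rho|^2)\big].
\]
Where $\xi>\xi_0$, we have $P'=\lambda_0>0$. Where $\xi\le\xi_0$, we have $\rho\ge\delta\tau-\xi_0$, and $P'$ is bounded. So there is $\tau_0=\tau_0(\F,\eps,\delta,f_1)$ such that for all $\tau\ge\tau_0$, the function $V$ is a super-solution of \eqref{1.1} (and of its translates) on $\{\xi>0\}$, and
\[
v_0e^{\lambda_0\delta\tau}\ge C_\eps,\qquad\xi(\tau,0)>0,\qquad V(\tau,0)<\eps/2.
\]

Let $\kappa:=\frac\eps2e^{-2K\tau_0}$, and let $t$ be large enough that \eqref{6.1} holds. Take $\tau\in[\tau_0,2\tau_0]$ and $x_0$ with $Z_\eps(t,x_0)\ge(c_1+5\delta)\tau$. Where $\xi(0,x)\ge0$, we then have
\[
u(t,x_0+x)\le\kappa+C_\eps e^{-\lambda_0((c_1+5\delta)\tau-|x|)}\le\kappa+V(0,x).
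\]
Also $V=1\ge u$ on $\{\xi=0\}$. The comparison principle gives $u(t+s,x_0+x)\le V(s,x)+\kappa e^{Ks}$ on $\{\xi\ge0\}$, and so $u(t+\tau,x_0)<\eps$. We have shown that
\[
\Omega_{u,\eps}(t+\tau)\subseteq B_{(c_1+5\delta)\tau}(\Omega_{u,1-\eps}(t))
\]
for all large $t$ and all $\tau\in[\tau_0,2\tau_0]$. Each $\tau\ge\tau_0$ is a sum of numbers from $[\tau_0,2\tau_0]$, and $\Omega_{u,1-\eps}\subseteq\Omega_{u,\eps}$. So iteration extends this inclusion to all $\tau\ge\tau_0$. As $\delta>0$ was arbitrary, the second inclusion in \eqref{2.1} follows, and Theorem \ref{T.2.5} is proved. \qed

\section{Proof of Theorem \ref{T.2.6}}\label{S7}

Let $k_1,\dots,k_{d-2}$ be the periods of $f$, and assume $t_0=0$. We first show that for some $T>0$,
\begin{equation}\label{7.1}
u(t+T,x\pm k_j)\ge u(t,x)\qquad\text{for all }j,\ x,\text{ and }t\ge1.
\end{equation}
The argument is similar to that of \cite[Lemma 2.1]{GH}. Since $u_0$ is compactly supported, we have $u(1,x)\le Ce^{-|x|^2/5}$ and $\max u(1,\cdot)<1$. For all large $T$ we have $u(T-1,\cdot)\ge\frac12$ on $B_1(0)$. Then $f\ge0$ gives
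\[
u(T+1,x\pm k_j)\ge\tfrac12(G_2*\chi_{B_1(0)})(x\pm k_j)\ge\gamma e^{-|x|^2/6},
\]
with $\gamma>0$ independent of $T$. So \eqref{7.1} holds at $t=1$ outside a ball which does not depend on $T$. It holds inside this ball for large $T$ because $u\to1$ locally uniformly. Periodicity of $f$ and the comparison principle extend it to all $t\ge1$.

Let $\mathcal S$ be the set of pairs $(\tilde f,\tilde u)$ such that $\tilde f\in F(f_0,K,\zeta,\eta)$ has the periods $k_j$, and $\tilde u$ is a solution for $\tilde f$ which satisfies the inequalities in \eqref{7.1}, with this $T$, on its whole time interval. The set $\mathcal S$ is invariant under space-time translations and closed under the limits used above. So all compactness arguments in Sections \ref{S5} and \ref{S6} can be carried out within $\mathcal S$, with constants depending on $\mathcal S$.

The absence of fuses was used only once, to show that $p=\lim_{t\to\infty}\tilde u(t,\cdot)$ equals $1$ in Lemma \ref{L.5.1}. For a pair in $\mathcal S$ we have $p(\cdot\pm k_j)\ge p$, so $p$ is periodic with respect to the lattice $\Lambda$ generated by the $k_j$. The proof of Lemma \ref{L.5.1} provides a point $y$ with $p(y)>\alpha_{\tilde f}(y)$, and the same inequality then holds at all points of $y+\Lambda$. Each unit cube contains a bounded number of these points, and $\sum_{k\in\Lambda}(1+|y+k|)^{2-d}=\infty$ because $\Lambda$ has rank $d-2$. So \eqref{3.4} forces $p\equiv1$, and Lemma \ref{L.5.1} holds for pairs in $\mathcal S$.

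Finally, take $t_1\ge2$ with $u(t_1,0)\ge1-\eps_0$. Then $Z(t_1,x)\le|x|$, and $u(t_1,x)\le Ae^{-\lambda_0|x|}$ for some $A$ by \eqref{3.1} and \eqref{3.3}. Thus the restriction of $u$ to $t>1$ satisfies hypothesis (ii) of Theorem \ref{T.2.3}, and the argument in Section \ref{S6} yields (C). \qed

\end{document}
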